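\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gL}{\varLambda}
\newcommand{\gG}{\varGamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\card}{\mathrm{card}}

\begin{document}

\title[Counting Bragg peaks]
{Counting the Bragg peaks of model sets\\[1mm] with convex windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every model set with a convex window, we determine the number of
Bragg peaks above a given intensity in a large ball, up to a factor that
does not depend on the window. The answer is expressed through the volume
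that small caps remove from the window, and no smoothness is assumed. It
follows that polytopes are characterized among convex windows by having
the fewest peaks. At the other extreme, we obtain an asymptotic formula
whose constant depends on the curvature of the window.
\end{abstract}

\maketitle

\section{Introduction}

Regular model sets are pure point diffractive \cite{Hof,Sch2}. Baake,
Lenz and Moody \cite{BLM} characterized the repetitive ones through their
dynamical systems, and concluded that they come as near to periodicity as
an aperiodic Meyer set can. Their criterion is qualitative. It treats all
regular windows alike, although the windows of the classical tilings are
very special: they are convex polytopes.

A diffraction experiment suggests a finer measure of order. The Bragg
peaks of a model set are usually dense, but a bounded region contains only
finitely many above a given threshold. For a crystal, their number stays
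bounded as the threshold goes down. We ask how fast it grows for a model
set, and what the growth says about the window.

The intensities are the squared moduli of the Fourier transform of the
window, sampled on a dual model set. For balls and polytopes, explicit
formulas are available; see \cite{TAO,BG}. The boundary of a general
convex body can mix flat pieces, infinitely many edges and singular
curvature, and stationary phase does not apply to it. Lower bounds are the
main difficulty, since one has to exclude cancellation between different
parts of the boundary.

Let $I(k)$ be the intensity of the Bragg peak at $k$, and put
\[
   N_B(t) \; := \; \card \{ k\in B : I(k) > t^2 \}.
\]
The \emph{wet part} $W(t)$ of a convex window $W$ is the union of all its
caps of volume at most $t$. We normalize the Haar measure $\theta_H$ of
the internal space so that the lattice has density $1$. Precise
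definitions are given in Section~\ref{defs}. Our main result reads as
follows.

\begin{theorem}\label{main}
Let $m\ge 1$ and let $\gG$ be a finite Abelian group. There is a constant
$C$, depending only on $m$ and $\card(\gG)$, with the following property.
For every model set in $\RR^d$ with internal space $H=\RR^m\times\gG$ and
convex window $W$, there are $R_0,t_0>0$ such that
\[
   \frac{1}{C}\, \mathrm{vol}(B)\,\frac{\theta_H(W(t))}{t^2}
   \;\le\; N_B(t) \;\le\;
   C\, \mathrm{vol}(B)\,\frac{\theta_H(W(t))}{t^2}
\]
for all balls $B\subset\RR^d$ of radius at least $R_0$ and all
$0<t\le t_0$. In the same range, the intensity below the threshold
satisfies
\[
   \frac{1}{C}\, \mathrm{vol}(B)\,\theta_H(W(t)) \;\le
   \sum_{k\in B,\; I(k)\le t^2} \!\! I(k) \;\le\;
   C\, \mathrm{vol}(B)\,\theta_H(W(t)).
\]
\end{theorem}

As a consequence, $N_B(t)$ grows at least like $t^{-1}(\log 1/t)^{m-1}$,
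and it has this order precisely when the window is polytopal
(Theorem~\ref{poly}). The other extreme is the order $t^{-2m/(m+1)}$, for
which we find the exact coefficient (Theorem~\ref{weyl}).

The proof of Theorem~\ref{main} has three parts. First, a partition of
unity adapted to the window bounds the set where its Fourier transform is
large. Second, Jensen's inequality on complex lines turns this upper bound
into a matching lower bound. This is the central step. It avoids the
problem of cancellation because the transform is positive at imaginary
frequencies. Third, we pass from volumes to lattice points.

Let us describe the closest earlier work. The Fourier transform of a
smooth convex body of positive curvature has classical asymptotics
\cite{Herz}. Pointwise upper bounds in terms of caps are known in the
plane \cite{Pod} and for smooth boundaries of finite type \cite{BNW}.
Spherical averages were estimated for polytopes in \cite{BCT} and for all
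convex bodies in \cite{BHI}, and integrability was studied for $C^1$
domains in \cite{Leb}. Bampouras and Perfekt \cite{BP1,BP2} use partitions
of unity like ours, and study Fourier inequalities whose weight is the
volume of the Macbeath region. The wet part and its basic estimates are
due to B\'ar\'any and Larman \cite{BL}. The change of variables by the
logarithmic Laplace transform, and its relation to floating bodies, appear
in the work of Klartag \cite{K1,K2}. We are not aware of an earlier
two-sided count of Bragg peaks for general convex windows.

One would like to characterize polytopal windows in this way among
\emph{all} windows. We do not achieve this. Convexity is used throughout,
and Remark~\ref{open} states what is left open.

\section{Basic definitions}\label{defs}

We write $|A|$ for the Lebesgue measure of a set $A$, and
$e(s)=\mathrm{e}^{2\pi i s}$. The notation $X\lesssim Y$ means $X\le CY$
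with $C$ depending only on $m$ and $\card(\gG)$, and $X\asymp Y$ means
$X\lesssim Y\lesssim X$. The letters $c$ and $C$ denote positive constants
of this kind. Any further dependence is shown by a subscript.

\subsection{Model sets and their diffraction}

A \emph{cut and project scheme} (CPS) is a triple $(\RR^d,H,\LL)$, where
$\LL$ is a lattice in $\RR^d\times H$ that projects injectively to $\RR^d$
and densely to $H$. We write its points as $(x,x^\star)$. Throughout,
$H=\RR^m\times\gG$ with $\gG$ finite, and $\theta_H$ is the product of
Lebesgue measure and counting measure. After rescaling $\RR^m$, we may
assume that $\LL$ has density $1$.

\begin{definition}
A \emph{convex window} is a non-empty set
$W=\bigcup_{a\in\gG}W_a\times\{a\}$ in which each $W_a$ is either empty or
a convex body, that is, a compact convex set with non-empty interior. It
is \emph{polytopal} if all non-empty $W_a$ are polytopes. The associated
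\emph{model set} is $\gL=\{x : (x,x^\star)\in\LL,\ x^\star\in W\}$.
\end{definition}

The factor $\gG$ is included to cover examples such as the vertices of the
rhombic Penrose tiling. The annihilator $\LL^0$ of $\LL$ gives the dual
CPS $(\RR^d,\widehat H,\LL^0)$, where $\widehat H=\RR^m\times\widehat\gG$;
see \cite{M1}. We write its points as $(k,\xi,\chi)$. For a convex body
$K\subset\RR^m$, put
\[
   F_K(\xi) \; := \; \int_K e(-\xi\cdot y)\dd y .
\]

\begin{fact}[\cite{Hof,Sch2}]\label{diffraction}
The diffraction measure of $\gL$ is $\sum I(k)\,\delta_k$, where the sum
runs over $(k,\xi,\chi)\in\LL^0$ and
\[
   I(k) \;=\; |F_\chi(\xi)|^2, \qquad
   F_\chi \;:=\; \sum_{a\in\gG}\overline{\chi(a)}\,F_{W_a}.
\]
\end{fact}

\begin{fact}[\cite{Sch1,M2}]\label{equi}
Fix a cube $Q\subset\RR^m$ and $\chi\in\widehat\gG$. As the radius of a
ball $B\subset\RR^d$ tends to infinity, the number of points of $\LL^0$ in
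$B\times(\xi+Q)\times\{\chi\}$ is
\[
   (1+o(1))\,|B|\,|Q|/\card(\gG),
\]
uniformly in $\xi\in\RR^m$ and in the centre of $B$.
\end{fact}

\subsection{Convex bodies and their wet parts}

Let $K\subset\RR^m$ be a convex body, with support function
$h(\eta)=\max_{y\in K}\eta\cdot y$. A \emph{cap} of $K$ is its
intersection with a closed half-space. For $x\in K$, let $v(x)$ be the
least volume of a cap that contains $x$. The \emph{wet part} is
\[
   K(t) \;:=\; \{x\in K : v(x)\le t\}.
\]
For a convex window, we put $W(t)=\bigcup_a W_a(t)\times\{a\}$. A
\emph{flag} of a polytope is an increasing chain of faces of dimensions
$0,1,\dots,m-1$.

\begin{fact}\label{wet}
Let $K\subset\RR^m$ be a convex body.
\begin{itemize}
\item[(a)] {\rm\cite{BL}} For $0<t\le c|K|$, one has
   $|K(t)|\gtrsim t\,(\log(|K|/t))^{m-1}$.
\item[(b)] {\rm\cite{Schuett}} If $K$ is a polytope with $n$ flags, then
   $|K(t)|\sim \dfrac{n}{m!\,m^{m-1}}\; t\,(\log 1/t)^{m-1}$ as $t\to0$.
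\end{itemize}
\end{fact}

Both statements are trivial for $m=1$. In the proofs, it is more
convenient to use the \emph{Macbeath regions} \cite{Mac}, translated to
the origin. We put
\[
   M(x) := (K-x)\cap(x-K), \qquad u(x) := |M(x)|, \qquad
   w(t) := |\{x\in K : u(x)\le t\}|,
\]
and add a subscript $K$ where necessary. The function
$u(x)=(1_K*1_K)(2x)$ is continuous and vanishes on $\partial K$. By the
Brunn--Minkowski inequality, $u^{1/m}$ is concave on $K$. By John's
theorem, $t_*:=\max u$ satisfies $t_*\asymp|K|$.

Finally, let $m\ge2$ and let $S$ be the surface area measure of $K$ on the
unit sphere $\bS^{m-1}$. The following fact is needed only in
Section~\ref{curved}.

\begin{fact}[\cite{Schneider,Hug}]\label{alex}
For almost every $\theta\in\bS^{m-1}$, the function $h$ is twice
differentiable at $\theta$ in the sense of Alexandrov. The determinant
$f(\theta)$ of its Hessian on $\theta^\perp$ is the density of the
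absolutely continuous part of $S$.
\end{fact}

\section{Outline of the paper and summary of the main theorems}

The analytic content of Theorem~\ref{main} is a statement about a single
convex body.

\begin{theorem}\label{fourier}
For every convex body $K\subset\RR^m$ and all $0<t\le c|K|$,
\[
   \bigl|\{\xi\in\RR^m : |F_K(\xi)|>t\}\bigr| \;\asymp\; \frac{|K(t)|}{t^2},
\]
with constants that depend only on $m$.
\end{theorem}

Section~\ref{geometry} contains the geometric preparation. The upper and
the lower bound are proved in Sections~\ref{upper} and~\ref{lower}, and
Theorem~\ref{main} is deduced in Section~\ref{transfer}. In
Section~\ref{polytopal}, we obtain the characterization of polytopal
windows.

\begin{theorem}\label{poly}
In the situation of Theorem~\ref{main}, let $B$ be a ball of radius at
least $R_0$, and put
\[
   q(t) \;:=\; \frac{t\,N_B(t)}{|B|\,(\log 1/t)^{m-1}}.
\]
Then, the following assertions are equivalent.
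\begin{itemize}
\item[(i)] $W$ is polytopal.
\item[(ii)] $\limsup_{t\to0}q(t)<\infty$.
\item[(iii)] $\liminf_{t\to0}q(t)<\infty$.
\end{itemize}
In this case, $q(t)\asymp n$ for all small $t$, where $n$ is the total
number of flags of the polytopes $W_a$.
\end{theorem}

For instance, $N_B(t)$ has the order $t^{-1}\log(1/t)$ for the
Ammann--Beenker and Penrose vertex sets. It has the order
$t^{-1}(\log 1/t)^2$ for icosahedral model sets with a convex polyhedral
window. At the other end of the scale, Section~\ref{curved} gives an exact
formula, in regions of any size.

\begin{theorem}\label{weyl}
Let $H=\RR^m$ with $m\ge2$, and assume that $x\mapsto x^\star$ is
injective. Let the window be an arbitrary convex body $K$, with $f$ as in
Fact~\ref{alex}, and put $p=2m/(m+1)$. Then, for every bounded set
$B\subset\RR^d$ with $|\partial B|=0$,
\[
   \lim_{t\to0}\, t^{p}N_B(t) \;=\; \frac{|B|}{m\,(2\pi)^p}
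   \int_{\bS^{m-1}}\int_0^1
   \Bigl|\sqrt{f(\theta)}+e(\varphi)\sqrt{f(-\theta)}\Bigr|^p
   \dd\varphi\dd\theta .
\]
\end{theorem}

\section{Consequences of convexity: Macbeath regions and the Laplace
transform}\label{geometry}

In Sections~\ref{geometry}--\ref{lower}, we fix a convex body
$K\subset\RR^m$ and write $F=F_K$. The material of this section is
essentially known; compare \cite{BL,K2}. We give proofs in the form that
we need.

\subsection{Regularity of Macbeath regions}

\begin{lemma}\label{slow}
Let $x\in K^\circ$ and $0<\lambda<1$. If $y-x\in\lambda M(x)$, then
\[
   (1-\lambda)M(x)\subset M(y)\subset(1+\lambda)M(x).
\]
In particular, if $x+\frac12M(x)$ meets $y+\frac12M(y)$ for some
$x,y\in K^\circ$, then $M(y)\subset 3M(x)$.
\end{lemma}

\begin{proof}
The first inclusion follows from
$y+(1-\lambda)M(x)\subset x+M(x)\subset K$. For the second, let
$z\in M(y)$. The points $y\pm z$ and $x-(y-x)/\lambda$ lie in $K$. Their
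convex combination with weights $1/(1+\lambda)$ and $\lambda/(1+\lambda)$
is $x\pm z/(1+\lambda)$, as required. The last claim follows by applying
both inclusions at a common point of the two sets.
\end{proof}

\begin{lemma}\label{growth}
For $t>0$ and $\lambda\ge1$, one has $w(\lambda t)\lesssim\lambda\,w(t)$.
If $\lambda t\le t_*$, then also
$w(\lambda t)\gtrsim\lambda^{1/m}w(t)$.
\end{lemma}

\begin{proof}
As $w$ is constant on $[t_*,\infty)$, we may assume $\lambda t\le t_*$ in
both claims. Choose $o$ with $u(o)=t_*$. For $y\in\partial K$ and
$0\le s\le1$, put $x_s=y+s(o-y)$ and $u_y(s)=u(x_s)$. By concavity,
$u_y(s)$ is non-decreasing and $u_y(s)/s^m$ is non-increasing. We claim
that
\begin{equation}\label{linear}
   u_y(s)/s \;\lesssim\; u_y(s')/s' \qquad (0<s\le s'\le1).
\end{equation}
By monotonicity, it is enough to treat $s'\le\frac12$. Then $x_{s'}$ is a
convex combination of $x_s$ and $o$ in which $x_s$ has weight at least
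$\frac12$. Hence $M(x_s)\subset M':=2M(x_{s'})$.

Let $\ell$ be a linear form with $\ell(x-y)\ge0$ for $x\in K$ and
$\ell(o-y)=1$. Then $|\ell|\le s$ on $M(x_s)$, while $M'$ contains the
point $2s'(o-y)$, where $\ell=2s'$. Among the sections of the symmetric
body $M'$ parallel to $\ker\ell$, the central one is the largest.
Comparison with the double cone over that section gives
\[
   u_y(s) \;\le\; |M'\cap\{|\ell|\le s\}|
   \;\le\; \frac{ms}{2s'}\,|M'|.
\]
This proves \eqref{linear}.

For $t\le t_*$, let $s_y(t)$ be the largest $s\in[0,1]$ with $u_y(s)=t$.
We have shown that
\[
   \lambda^{1/m}s_y(t)\;\le\; s_y(\lambda t)\;\lesssim\;\lambda\, s_y(t).
\]
In polar coordinates about $o$, with the cone measure $\kappa$ on
$\partial K$, one has
\[
   w(t)=\int\bigl(1-(1-s_y(t))^m\bigr)\dd\kappa(y)
   \;\asymp\;\int s_y(t)\dd\kappa(y).
\]
The lemma follows.
\end{proof}

We abbreviate $D(t):=w(t)/t^2$. By Lemma~\ref{growth} and the monotonicity
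of $w$,
\begin{equation}\label{D}
   \lambda^{-2}D(t)\;\le\; D(\lambda t)\;\lesssim\;\lambda^{-1}D(t)
   \qquad(t>0,\ \lambda\ge1).
\end{equation}

\subsection{The Laplace transform}

For $\eta\in\RR^m$, put
\[
   Z(\eta)\;:=\;\int_K \mathrm{e}^{\eta\cdot y-h(\eta)}\dd y .
\]
Let $\mu_\eta$ be the probability measure on $K$ with density
$\mathrm{e}^{\eta\cdot y-h(\eta)}/Z(\eta)$. Denote its barycentre by
$b(\eta)$ and its covariance matrix by $\Sigma(\eta)$. It is standard that
$b$ is a diffeomorphism of $\RR^m$ onto $K^\circ$ with derivative
$\Sigma$; see \cite{K1}.

\begin{lemma}\label{laplace}
For $\eta\in\RR^m$ and $x=b(\eta)$, one has
\[
   u(x)\;\asymp\; v(x)\;\asymp\; Z(\eta)\;\asymp\;\sqrt{\det\Sigma(\eta)}.
\]
Consequently, $|K(t)|\asymp w(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
We prove a cycle of four inequalities. A half-space that contains $x$
contains at least half of $x+M(x)$. Hence $u(x)\le2v(x)$.

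Choose $y_0\in K$ with $\eta\cdot y_0=h(\eta)$. The function
\[
   s^mZ(s\eta)\;=\;\int_{s(K-y_0)}\mathrm{e}^{\eta\cdot y}\dd y
\]
is non-decreasing in $s>0$. Its logarithmic derivative at $s=1$ is
$m+\eta\cdot x-h(\eta)$, which is therefore non-negative. Thus the
integrand of $Z(\eta)$ is at least $\mathrm{e}^{-m}$ on the cap
$\{y\in K:\eta\cdot y\ge\eta\cdot x\}$. Hence
$v(x)\le\mathrm{e}^mZ(\eta)$.

By Markov's inequality, $\mu_\eta$ gives mass at least $\frac12$ to the
ellipsoid $\{y:\Sigma^{-1}(y-x)\cdot(y-x)\le2m\}$. As the density of
$\mu_\eta$ is at most $1/Z(\eta)$, we get
$Z(\eta)\lesssim\sqrt{\det\Sigma}$.

Finally, let $\theta$ be a unit vector. Under $\mu_\eta$, the random
variable $h(\theta)-\theta\cdot y$ is non-negative, and it has a
log-concave density by Pr\'ekopa's theorem. The standard deviation of such
a variable is at most its mean \cite{KPB}. This says that
$\theta\cdot x+\sqrt{\Sigma\theta\cdot\theta}\le h(\theta)$ for all
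$\theta$. So the image of the unit ball under $\Sigma^{1/2}$ lies in
$K-x$, and hence in $M(x)$. This gives $\sqrt{\det\Sigma}\lesssim u(x)$.

Since $b$ maps onto $K^\circ$, we have $u\asymp v$ there. The last claim
now follows from Lemma~\ref{growth}.
\end{proof}

\begin{lemma}\label{dual}
For $0<t\le c|K|$, one has $|\{\eta:Z(\eta)\ge ct\}|\gtrsim D(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{growth}, there is a constant $\lambda$ with
$w(\lambda t)\ge2w(t)$ whenever $\lambda t\le t_*$. By
Lemma~\ref{laplace} and the substitution $x=b(\eta)$,
\[
   |\{Z\ge ct\}|\;\ge\;|b^{-1}(\{u>t\})|\;\asymp\;
   \int_{\{u>t\}}\frac{\dd x}{u(x)^2}
   \;\ge\;\frac{w(\lambda t)-w(t)}{(\lambda t)^2}\;\gtrsim\;D(t).
   \qedhere
\]
\end{proof}

\section{The upper bound: A partition of unity}\label{upper}

For a smooth function $G$ on $\RR^m$, put
$G^\#(\xi):=\sup_{|\xi'-\xi|\le1}|\nabla G(\xi')|$. The estimate for
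$F^\#$ below will be used to pass to lattice points.

\begin{prop}\label{propupper}
For all $t>0$, one has
\[
   |\{|F|>t\}|\lesssim D(t)\qquad\text{and}\qquad
   |\{F^\#>t\}|\le C_K\,D(t).
\]
\end{prop}

\begin{proof}
{\sc Step} 1: \emph{A covering.}
Choose a maximal family of points $x_j\in K^\circ$ for which the sets
$x_j+\frac1{20}M_j$ are disjoint, where $M_j=M(x_j)$. Put $u_j=u(x_j)$ and
$U_j=x_j+\frac12M_j$. By maximality and Lemma~\ref{slow}, the sets
$x_j+\frac15M_j$ cover $K^\circ$. By the same lemma,
$2^{-m}u_j\le u\le2^mu_j$ on $U_j$.

If $U_i$ meets $U_j$, then $\frac13M_j\subset M_i\subset3M_j$ and
$x_i+\frac1{20}M_i\subset x_j+3M_j$. Comparing volumes, we see that each
$U_j$ meets at most $180^m$ of the sets $U_i$.

\smallskip\noindent
{\sc Step} 2: \emph{The partition.}
Let $E_j$ be a centred ellipsoid with $E_j\subset M_j\subset\sqrt m\,E_j$.
Fix a smooth probability density supported in the unit ball, and transport
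it linearly to $\frac1{10}E_j$. Let $\psi_j$ be its convolution with the
indicator function of $x_j+\frac13M_j$. Then $\psi_j=1$ on
$x_j+\frac15M_j$, and $\psi_j$ is supported in the interior of $U_j$. The
functions $\phi_j=\psi_j/\sum_i\psi_i$ add up to $1$ on $K^\circ$.

Use affine coordinates in which $x_j+E_j$ is the unit ball. By Step~1, the
derivatives of $\phi_j$ of order at most $2m+2$ are then $\lesssim1$.
Writing $h_j$ for the support function of $E_j$, we obtain
\begin{equation}\label{bump}
   |\widehat{\phi_j}(\xi)|\;\lesssim\;u_j\,(1+h_j(\xi))^{-2m-2},
   \qquad\text{so that}\qquad
   \int|\widehat{\phi_j}|^{1/2}\;\lesssim\;u_j^{-1/2}.
\end{equation}

\smallskip\noindent
{\sc Step} 3: \emph{Splitting at level $t$.}
Write $1_K=g+r$, where $g$ is the finite sum of those $\phi_j$ with
$u_j>t$. Then $0\le r\le1$, and $r$ vanishes outside
$\{x\in K: u(x)\le2^mt\}$. Hence
\begin{equation}\label{rest}
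   \int|\widehat r\,|^2\;=\;\int r^2\;\lesssim\;w(t).
\end{equation}
By \eqref{bump}, the disjointness in Step~1 and Lemma~\ref{growth},
\begin{equation}\label{smooth}
\begin{split}
   \int|\widehat g\,|^{1/2}\;&\lesssim\;\sum_{u_j>t}u_j^{-1/2}
   \;\lesssim\;\int_{\{u>2^{-m}t\}}u^{-3/2}\\
   &\lesssim\;\sum_{n\ge-m}(2^nt)^{-3/2}\,w(2^{n+1}t)
   \;\lesssim\;t^{-3/2}\,w(t).
\end{split}
\end{equation}
If $|F|>t$, then $|\widehat g\,|>t/2$ or $|\widehat r\,|>t/2$. Chebyshev's
inequality now gives the first claim.

For the second, note that multiplying $\phi_j$ by a coordinate function
changes the bounds of Step~2 by at most a factor $C_K$. Also, $h_j$ is
Lipschitz with constant $\mathrm{diam}(K)$. Thus \eqref{bump} and
\eqref{smooth} hold for $(\widehat{\phi_j})^\#$ and $(\widehat g\,)^\#$, up to a
factor $C_K$. By Sobolev's inequality on balls of radius $2$,
\[
   \int\bigl((\widehat r\,)^\#\bigr)^2\;\lesssim
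   \sum_{|\alpha|\le m+1}\int|\partial^\alpha\widehat r\,|^2
   \;\le\; C_K\int r^2 .
\]
We conclude as before.
\end{proof}

\section{Consequences of analyticity: The lower bound}\label{lower}

Lemma~\ref{dual} provides many \emph{imaginary} frequencies at which the
normalized transform is large. We now move this information to real
frequencies.

\begin{prop}\label{proplower}
For $0<t\le c|K|$, one has $|\{|F|>t\}|\gtrsim D(t)$.
\end{prop}

\begin{proof}
For $\eta\in\RR^m$, consider the entire function
\[
   G_\eta(z)\;=\;\int_K \mathrm{e}^{iz(h(\eta)-\eta\cdot y)}\dd y .
\]
It is bounded on the closed upper half-plane. Moreover, $G_\eta(i)=Z(\eta)$,
and $|G_\eta(s)|=|F(s\eta/2\pi)|$ for real $s$. With
$P(s)=1/(\pi(1+s^2))$, Jensen's inequality for the half-plane gives
\begin{equation}\label{jensen}
   \log Z(\eta)\;\le\;\int_\RR\log|F(s\eta/2\pi)|\;P(s)\dd s .
\end{equation}

By Lemma~\ref{dual}, there are a number $\tau\asymp t$ and a set $\Omega$
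of measure $V\asymp D(t)$ on which $Z\ge\tau$. Let $\log^+$ and $\log^-$
be the positive and negative parts of the logarithm, and put
\[
   J^\pm(s)\;:=\;\int_\Omega\log^\pm\frac{|F(s\eta/2\pi)|}{\tau}\dd\eta .
\]
By Proposition~\ref{propupper} and \eqref{D}, we have
$|\{|F|>\mathrm{e}^y\tau\}|\lesssim\mathrm{e}^{-y}V$ for $y\ge0$.
Therefore, for $s\ne0$,
\[
   J^+(s)\;\le\;V\int_0^\infty\min\bigl(1,\,C|s|^{-m}\mathrm{e}^{-y}\bigr)\dd y
   \;\lesssim\;V\Bigl(1+\log^+\frac1{|s|}\Bigr).
\]
Subtracting $\log\tau$ from \eqref{jensen} and integrating over $\Omega$,
we find
\[
   \int_\RR J^-(s)P(s)\dd s\;\le\;\int_\RR J^+(s)P(s)\dd s\;\lesssim\;V .
\]
Hence $J^-(s)\le CV$ for some $s\in[2\pi,4\pi]$. For this $s$, the
inequality $|F(s\eta/2\pi)|\ge\mathrm{e}^{-2C}\tau$ holds on at least half
of $\Omega$. As $s/2\pi\ge1$, it follows that
$|\{|F|>ct\}|\ge V/2\gtrsim D(t)$. Replacing $t$ by $t/c$ and using
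\eqref{D} completes the proof.
\end{proof}

Theorem~\ref{fourier} follows from Propositions~\ref{propupper}
and~\ref{proplower}, since $w(t)\asymp|K(t)|$ by Lemma~\ref{laplace}.

\section{The proof of Theorem~\ref{main}}\label{transfer}

In this section, $w$ and $D$ denote the sums of the corresponding
functions over the non-empty sets $W_a$. Thus
$w(t)\asymp\theta_H(W(t))$, and \eqref{D} remains valid. Let $t_0$ be a
small constant multiple of the least volume of a non-empty $W_a$, and let
$0<t\le t_0$.

Fourier inversion on $\gG$ gives
\[
   \max_a|F_{W_a}|\;\le\;\max_\chi|F_\chi|\;\le\;\card(\gG)\max_a|F_{W_a}|.
\]
By Theorem~\ref{fourier} and \eqref{D}, we therefore have
\begin{equation}\label{levels}
   D(t)\;\lesssim\;\sum_\chi|\{|F_\chi|>2t\}|
   \;\le\;\sum_\chi|\{|F_\chi|>t/2\}|\;\lesssim\;D(t).
\end{equation}

Partition $\RR^m$ into translates of a cube of small diameter $\delta$.
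Call a cube \emph{bad} if $\sum_a|\nabla F_{W_a}|$ exceeds $t/(2\delta)$
somewhere on it. Then $\sum_aF_{W_a}^\#>t/(2\delta)$ on the whole cube. By
Proposition~\ref{propupper} and \eqref{D}, the bad cubes have total volume
at most $C_W\,\delta\,D(t)$. On every other cube, each $F_\chi$ varies by
at most $t/2$.

Fix $\delta$, independently of $t$, so small that
$\card(\gG)\,C_W\,\delta\,D(t)$ is at most half of the first sum in
\eqref{levels}. Then choose $R_0$ according to Fact~\ref{equi}, so that
$B\times Q\times\{\chi\}$ contains $\asymp|B|\,|Q|$ points of $\LL^0$ for
every cube $Q$ of the partition, every $\chi$ and every ball $B$ of radius
at least $R_0$. Distinct points of $\LL^0$ give distinct positions $k$.

If $Q$ is not bad and meets $\{|F_\chi|>2t\}$, then all these points are
counted in $N_B(t)$, by Fact~\ref{diffraction}. This gives
$N_B(t)\gtrsim|B|\,D(t)$. Conversely, if one of them is counted, then $Q$
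is bad or is contained in $\{|F_\chi|>t/2\}$. This gives
$N_B(t)\lesssim|B|\,D(t)$, and proves the first assertion.

For the second, Lemma~\ref{growth} yields
\[
   \sum_{k\in B,\;I(k)\le t^2}\!\!I(k)\;\le\;
   \sum_{n\ge0}4^{-n}t^2\,N_B(2^{-n-1}t)
   \;\lesssim\;|B|\sum_{n\ge0}w(2^{-n}t)\;\lesssim\;|B|\,w(t).
\]
By \eqref{D}, there is a constant $\varepsilon>0$ with
$N_B(\varepsilon t)\ge2N_B(t)$. So at least $N_B(t)$ peaks in $B$ have
intensity in $(\varepsilon^2t^2,t^2]$. Their total intensity is
$\gtrsim|B|\,w(t)$. \qed

\section{The polytopal case}\label{polytopal}

We need to know that the lower bound in Fact~\ref{wet}(a) is attained only
by polytopes. This follows by localizing the slicing argument of
\cite{BL}. A related characterization of polytopes by volume growth in
Hilbert geometry is due to Vernicos \cite{V}.

\begin{lemma}\label{nonpoly}
If the convex body $K\subset\RR^m$ is not a polytope, then
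\[
   \lim_{t\to0}\,\frac{w(t)}{t\,(\log 1/t)^{m-1}}\;=\;\infty .
\]
\end{lemma}

\begin{proof}
Necessarily $m\ge2$. By Straszewicz's theorem \cite{Schneider}, $K$ has
infinitely many exposed points. Any finite number of them can be cut off
by pairwise disjoint caps, parallel to exposing hyperplanes. It thus
suffices to show, for each such cap $K'$, that
\begin{equation}\label{local}
   \liminf_{t\to0}\,\frac{|\{x\in K':u_K(x)\le t\}|}{t\,(\log 1/t)^{m-1}}
   \;\ge\; c,
\end{equation}
with $c$ depending only on $m$.

Let $y_0$ be the height of $K'$, and let $K_y$ be the section of $K$ at
distance $y$ from the exposing hyperplane. By convexity, there is an
$a>0$ such that $K_y$ has $(m-1)$-dimensional volume at least $ay^{m-1}$
for $0<y\le y_0$. For $x\in K_y$, the symmetric body $M(x)$ lies in a slab
of width $2y$. Its central section is the Macbeath region of $K_y$ at $x$.
Hence $u_K(x)\le2y\,u_{K_y}(x)$, and the numerator in \eqref{local} is at
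least
\[
   \int_0^{y_0}w_{K_y}\Bigl(\frac t{2y}\Bigr)\dd y .
\]
For $y\ge t^{1/(2m)}$, the volume of $K_y$ exceeds $t/(2y)$ by a factor of
at least $2at^{-1/2}$. Apply Fact~\ref{wet}(a) and Lemma~\ref{laplace} in
dimension $m-1$. For small $t$, they show that the integrand is
$\gtrsim(t/y)(\log 1/t)^{m-2}$ in this range. Integration over
$[t^{1/(2m)},y_0]$ proves \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
By Theorem~\ref{main}, we have
$q(t)\asymp\sum_a|W_a(t)|\big/\bigl(t(\log 1/t)^{m-1}\bigr)$ for small
$t$. If $W$ is polytopal, Fact~\ref{wet}(b) gives $q(t)\asymp n$, so (i)
implies (ii). Clearly, (ii) implies (iii). If $W$ is not polytopal, then
$q(t)\to\infty$ by Lemmas~\ref{laplace} and~\ref{nonpoly}, so (iii)
implies (i).
\end{proof}

\begin{remark}\label{open}
We do not know whether $N_B(t)=O(t^{-1}(\log 1/t)^{m-1})$, for all bounded
$B$, forces an arbitrary regular window to be a finite union of polytopes.
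For $m=1$, this is a continuous relative of the inverse Littlewood
problem, for which we refer to \cite{BlG,Als}. Our method does not extend
as it stands. A non-convex window can end in very thin cusps, and $Z$ is
then too small for \eqref{jensen} to be useful.
\end{remark}

\section{The curved case}\label{curved}

We now prove Theorem~\ref{weyl}. Write $F=F_K$ and $t=R^{-(m+1)/2}$, so
that $t^p=R^{-m}$. Put
\[
   F_R(\xi)\;:=\;R^{(m+1)/2}F(R\xi).
\]
For $\xi=s\theta$ with $s>0$ and $\theta\in\bS^{m-1}$, define
\[
   G_R^+(\xi):=\frac{\mathrm{e}^{i\pi(m+1)/4}}{2\pi}\,
   \frac{\sqrt{f(\theta)}}{s^{(m+1)/2}}\;e(-R\,h(\xi)),
   \qquad G_R^-(\xi):=\overline{G_R^+(-\xi)} .
\]
For a smooth body of positive curvature, $G_R^++G_R^-$ is the stationary
phase approximation of $F_R$. We show that it remains valid in measure for
every convex body.

\subsection{Stationary phase without smoothness}

Let $A_\theta(\delta)$ be the $(m-1)$-dimensional volume of the section
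$K\cap\{y:\theta\cdot y=h(\theta)-\delta\}$. Let $\omega$ be the volume of
the unit ball in $\RR^{m-1}$.

\begin{lemma}\label{section}
If $h$ is twice differentiable at $\theta$, then
\[
   \lim_{\delta\to0}\,(2\delta)^{-(m-1)/2}A_\theta(\delta)
   \;=\;\omega\sqrt{f(\theta)} .
\]
\end{lemma}

\begin{proof}
Translate $K$ so that $\nabla h(\theta)=0$. Then $0\in K$, and
$h(\theta+y)=\frac12Qy\cdot y+o(|y|^2)$ for $y\in\theta^\perp$, where
$\det Q=f(\theta)$. Put
$X_\delta=\{x\in\theta^\perp:\sqrt\delta\,x-\delta\theta\in K\}$. Every
$x\in X_\delta$ satisfies
\begin{equation}\label{constraint}
   1+\delta^{-1}h(\theta+\sqrt\delta\,y)-x\cdot y\;\ge\;0
   \qquad\text{for all }y\in\theta^\perp .
\end{equation}
The left-hand side is convex in $y$, and it tends to
$1+\frac12Qy\cdot y-x\cdot y$ locally uniformly. So the sets $X_\delta$
stay bounded, and their limit points lie in the image $X$ of the unit ball
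under $(2Q)^{1/2}$. This proves the upper bound, and the lemma when
$\det Q=0$.

Let $\det Q>0$, and let $x$ be interior to $X$. The limit function is then
positive and tends to infinity with $|y|$. By convexity,
\eqref{constraint} holds for all small $\delta$. Hence
$\sqrt\delta\,x-\delta\theta$ lies in every supporting half-space of $K$
whose normal $n$ has $n\cdot\theta>0$.

For the remaining unit normals, we have $h(n)>0$. Indeed, $h(-\theta)>0$,
and any other zero $n$ would give $h(\theta+\varepsilon n)=0$ for small
$\varepsilon>0$, contrary to $\det Q>0$. By compactness, these half-spaces
also contain $\sqrt\delta\,x-\delta\theta$ for small $\delta$. Thus
$x\in X_\delta$, and the lower bound follows.
\end{proof}

\begin{prop}\label{phase}
As $R\to\infty$, the function $F_R-G_R^+-G_R^-$ tends to $0$ in measure on
compact subsets of $\RR^m\setminus\{0\}$.
\end{prop}

\begin{proof}
{\sc Step} 1: \emph{The total energy.}
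Define a measure $\nu$ on $\RR^m\setminus\{0\}$ by
\[
   \int\psi\dd\nu\;=\;\frac1{4\pi^2}\int_{\bS^{m-1}}\int_\RR
   \psi(s\theta)\,\frac{\dd s}{s^2}\dd S(\theta).
\]
By Plancherel's theorem and Cauchy's projection formula, for every
$z\in\RR^m$,
\begin{align*}
   \int(1-\cos2\pi z\cdot\xi)\,|F_R(\xi)|^2\dd\xi
   \;&=\;R\,|K\setminus(K+z/R)|\\
   &\longrightarrow\;\frac12\int|z\cdot\theta|\dd S(\theta)
   \;=\;\int(1-\cos2\pi z\cdot\xi)\dd\nu(\xi).
\end{align*}
Thus the symmetric infinitely divisible laws with L\'evy measures
$|F_R|^2\dd\xi$ converge to the one with L\'evy measure $\nu$. By
\cite[Thm.~8.7]{Sato}, the measures $|F_R|^2\dd\xi$ then converge to $\nu$
vaguely on $\RR^m\setminus\{0\}$.

\smallskip\noindent
{\sc Step} 2: \emph{Correlation along rays.}
We have
\[
   F_R(s\theta)\,e(Rs\,h(\theta))
   \;=\;\int_0^\infty R^{(m-1)/2}A_\theta(\delta/R)\,e(s\delta)\dd\delta .
\]
Let $\theta$ be as in Lemma~\ref{section}. Then
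$\sup_\delta\delta^{-(m-1)/2}A_\theta(\delta)$ is finite. As a tempered
distribution in $s$, the right-hand side therefore converges to the
transform of $\omega\sqrt{f(\theta)}\,(2\delta)_+^{(m-1)/2}$. Since
$\omega\,\Gamma(\frac{m+1}2)=\pi^{(m-1)/2}$, this limit equals
\[
   \frac{\mathrm{e}^{i\pi(m+1)/4}}{2\pi}\,\sqrt{f(\theta)}\;s^{-(m+1)/2}
   \qquad\text{for }s>0 .
\]

\smallskip\noindent
{\sc Step} 3: \emph{Comparison.}
Let $\Theta=-\Theta$ be a compact set of such directions on which the
above supremum is bounded, and which is a null set for the singular part
of $S$. Such sets exhaust the sphere up to arbitrarily small measure. Let
$0\le\psi\in C_{\rm c}^\infty(0,\infty)$. We work in $L^2$ with the weight
$\psi(|\xi|)\,1_\Theta(\xi/|\xi|)$. Both $G_R^+$ and $G_R^-$ have squared
norm
\[
   a\;:=\;\frac{S(\Theta)}{4\pi^2}\int_0^\infty\psi(s)\,\frac{\dd s}{s^2}.
\]
By Step~2 and dominated convergence, $\langle F_R,G_R^\pm\rangle\to a$. By
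the Riemann--Lebesgue lemma, $\langle G_R^+,G_R^-\rangle\to0$. The weight
is upper semicontinuous, so Step~1 gives $\limsup\|F_R\|^2\le2a$. Hence
$\|F_R-G_R^+-G_R^-\|\to0$, and the proposition follows.
\end{proof}

\subsection{The proof of Theorem~\ref{weyl}}

{\sc Step} 1: \emph{Reduction to an annulus.}
For $T\ge1$, let $Q_T=[0,T]^m$. Let $\mathcal P_R(\xi)$ be the set of
$(k,\zeta)\in B\times Q_T$ with $(k,R\xi+\zeta)\in\LL^0$, and put
\[
   n_R(\xi)\;:=\;T^{-m}\,\card\bigl\{(k,\zeta)\in\mathcal P_R(\xi):
   |F_R(\xi+\zeta/R)|>1\bigr\}.
\]
Then $t^pN_B(t)=\int n_R(\xi)\dd\xi$, and $n_R$ is bounded independently
of $R$ and $T$.

Let $g$ be a polynomial times $1_K$. Then $\|g(\cdot+z)-g\|_2^2=O(|z|)$.
Averaging over $|z|\le1/\rho$ and using Plancherel's theorem, we obtain
\begin{equation}\label{tail}
   \int_{|\xi|>\rho}|\partial^\alpha F|^2\;=\;O(1/\rho)
   \qquad\text{for every multi-index }\alpha .
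\end{equation}
By the inequalities of Sobolev and Chebyshev, the number of
$(k,\xi)\in\LL^0$ with $k\in B$, $|\xi|>LR/2$ and $|F(\xi)|>t$ is thus
$O(R^m/L)$, for $L\ge1$. Hence, for large $R$, the integral of $n_R$ outside the
annulus $\mathcal A=\{1/L\le|\xi|\le L\}$ is $O(1/L)$. The implied constant
does not depend on $T$.

\smallskip\noindent
{\sc Step} 2: \emph{Two plane waves.}
For almost every $\xi=s\theta$, put
\[
   P_{R,\xi}(\zeta)\;:=\;G_R^+(\xi)\,e(-\zeta\cdot\nabla h(\theta))
   +G_R^-(\xi)\,e(-\zeta\cdot\nabla h(-\theta)).
\]
For fixed $\zeta$, the difference $F_R(\xi+\zeta/R)-P_{R,\xi}(\zeta)$
tends to $0$ in measure on $\mathcal A$. This follows from
Proposition~\ref{phase}, the differentiability of $h$ almost everywhere,
and the continuity of translations in measure. By \eqref{tail} and
Sobolev's inequality, the Lipschitz constant of this difference in
$\zeta\in Q_T$ stays bounded in $L^2(\mathcal A)$. Therefore, for fixed
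$T$,
\begin{equation}\label{uniform}
   \sup_{\zeta\in Q_T}\bigl|F_R(\xi+\zeta/R)-P_{R,\xi}(\zeta)\bigr|
   \;\longrightarrow\;0\qquad\text{in measure on }\mathcal A .
\end{equation}

\smallskip\noindent
{\sc Step} 3: \emph{Equidistribution of the relative phase.}
The moduli $a_\pm=|G_R^\pm(\xi)|$ do not depend on $R$. With
$z=\nabla h(\theta)-\nabla h(-\theta)$, we have
\[
   |P_{R,\xi}(\zeta)|\;=\;|a_++a_-\,e(\varphi_0+\zeta\cdot z)|
\]
for some $\varphi_0=\varphi_0(R,\xi)$. For $\lambda>0$, let
$\pi_\lambda(\xi)$ be the measure of the arc
$\{\varphi\in\RR/\ZZ:|a_++a_-e(\varphi)|>\lambda\}$. We claim that, for
almost every $\xi$ and uniformly in $R$,
\begin{equation}\label{arc}
   \lim_{T\to\infty}T^{-m}\,\card\bigl\{(k,\zeta)\in\mathcal P_R(\xi):
   |P_{R,\xi}(\zeta)|>\lambda\bigr\}\;=\;|B|\,\pi_\lambda(\xi).
\end{equation}

Let $\zeta\in\RR^m$ act on the torus
$\bigl((\RR^d\times\RR^m)/\LL^0\bigr)\times\RR/\ZZ$ by translation by
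$((0,\zeta),\zeta\cdot z)$. The invariant characters are given by the
pairs $((x,x^\star),j)\in\LL\times\ZZ$ with $x^\star+jz=0$. As the
$\star$-map is injective, the action is uniquely ergodic for all $z$
outside a countable set. For these $z$, \eqref{arc} is the uniform
distribution theorem for the section given by $-B$ times an arc.

It remains to consider a set of directions on which $z$ is constant. There,
the gradient of $h(\xi)+h(-\xi)$ is constant, so its Hessian vanishes
almost everywhere on that set. Both summands are convex. Hence
$f(\theta)=f(-\theta)=0$ almost everywhere on that set, and both sides of
\eqref{arc} vanish.

\smallskip\noindent
{\sc Step} 4: \emph{Conclusion.}
Integration in polar coordinates gives
\[
   \int_{\RR^m}\pi_\lambda(\xi)\dd\xi\;=\;\frac{\lambda^{-p}}{m\,(2\pi)^p}
   \int_{\bS^{m-1}}\int_0^1
   \Bigl|\sqrt{f(\theta)}+e(\varphi)\sqrt{f(-\theta)}\Bigr|^p
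   \dd\varphi\dd\theta .
\]
Fix $0<\varepsilon<1$. By \eqref{uniform}, the function $n_R$ lies between
the normalized counts in \eqref{arc} for $\lambda=1+\varepsilon$ and
$\lambda=1-\varepsilon$, outside a subset of $\mathcal A$ whose measure
tends to $0$. Let $R$, $T$ and $L$ tend to infinity, in this order.
Step~1 and bounded convergence give
\[
   |B|\int\pi_{1+\varepsilon}\;\le\;\liminf_{t\to0}\,t^pN_B(t)
   \;\le\;\limsup_{t\to0}\,t^pN_B(t)\;\le\;|B|\int\pi_{1-\varepsilon}.
\]
Letting $\varepsilon\to0$ completes the proof. \qed

\end{document}
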